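\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}

\title[Sums of Icosahedral and Dodecahedral Numbers]{Sums of Icosahedral and Dodecahedral Numbers: A Short Proof of the Corrected Pollock Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basak, Dong, Saettone and Zaharescu corrected and proved two conjectures of Pollock, showing that 15 icosahedral numbers, or 22 dodecahedral numbers, suffice to represent every positive integer. We give a short proof, which includes the complete lists of exceptions to Pollock's original bounds 13 and 21. It relies only on Gauss's theorem on three triangular numbers and can be checked by hand. A separate elementary argument recovers their theorems on eight summands with smaller thresholds.
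\end{abstract}

\maketitle

\section{Introduction}

Among the additive conjectures that Pollock \cite{pollock} put forward in 1843, two concern the icosahedral and dodecahedral numbers. For $n\geqslant 1$, these numbers are
\begin{align}
I_n&=\frac{n(5n^2-5n+2)}{2}: && 1,\ 12,\ 48,\ 124,\ 255,\ 456,\ 742,\ \dots,\\
D_n&=\frac{n(3n-1)(3n-2)}{2}: && 1,\ 20,\ 84,\ 220,\ 455,\ 816,\ 1330,\ \dots.
\end{align}
Pollock expected that 13 summands of the first kind, or 21 of the second, would represent any positive integer. Basak, Dong, Saettone and Zaharescu \cite{BDSZ} proved that the correct numbers are 15 and 22. The purpose of this paper is to prove their result by a short argument that needs no computer. We state the theorems first and discuss earlier work afterwards.

\begin{thm}\label{thm:large}
Every integer $m\geqslant 190944$ is a sum of at most $13$ icosahedral numbers. Every integer $m\geqslant 343536$ is a sum of at most $13$ dodecahedral numbers.
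\end{thm}

These thresholds are so low that one small table handles the integers below them. We thus obtain \cite[Theorems 1.7 and 1.8]{BDSZ}, together with the lists of exceptions recorded there.

\begin{thm}\label{thm:ico}
Every positive integer other than $47$, $83$, $94$, $95$ and $119$ is a sum of at most $13$ icosahedral numbers. The least number of summands is $15$ for $95$, and $14$ for the other four exceptions. In particular, $15$ summands always suffice, and $15$ is best possible.
\end{thm}

\begin{thm}\label{thm:dode}
Every positive integer other than $79$ is a sum of at most $21$ dodecahedral numbers. The least number of summands for $79$ is $22$. In particular, $22$ summands always suffice, and $22$ is best possible.
\end{thm}

In \cite{BDSZ}, these results are deduced from the fact that eight summands suffice from $10^{36}$ and $10^{39}$ onwards, respectively. We do not need that fact. Since it has independent interest, we prove it too, with better constants.

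\begin{thm}\label{thm:eight}
Every integer $m\geqslant 10^{25}$ is a sum of exactly $8$ icosahedral numbers. Every integer $m\geqslant 10^{31}$ is a sum of exactly $8$ dodecahedral numbers.
\end{thm}

We now describe the earlier work and what we take from it. The proof in \cite{BDSZ} starts from an identity of classical type which, with Gauss's theorem, shows that sums of six terms fill a long arithmetic progression. Two further terms are used to move a given integer into the progression. Finding them involves the Hasse--Weil bound, Bombieri's estimate for exponential sums along curves, and the explicit results of Ramar\'e and Rumely on primes in progressions. The integers below the thresholds are then treated by computer. The later work of Dong, Nguyen and Zaharescu \cite{DNZ} on mixed sums follows the same plan. The paper \cite{BDSZ} also contains asymptotic formulas for nine summands. These play no part in its proof of Pollock's conjectures, and we do not consider them.

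We use the same six-term identity, but we use it twice. Apart from a fixed factor $5$ or $9$, the two progressions have coprime differences, so their sum contains a long stretch of a residue class modulo $5$ or $9$. One more term adjusts the residue. The total, $6+6+1$, is exactly the number of icosahedral summands that Pollock allowed. The device of adding two six-term sums with coprime parameters is due to Maillet, who applied it to cubes \cite{maillet1895}; see also his work on tetrahedral numbers \cite{maillet1896} and the account in \cite[Chapters I and XXV]{history}. For small integers we use the classical method of ascent, which Dickson employed extensively \cite{dickson}. Our contribution is to observe that these two old tools, with well-chosen starting intervals for the ascent, settle both problems completely.

As for eight summands, Hua \cite{hua} treated general cubic polynomials, and Watson \cite{watson} gave an elementary treatment of the same problem. Brady \cite{brady} showed that seven summands suffice for large integers for a wide class of cubics, working modulo powers of a fixed prime. Our proof of Theorem \ref{thm:eight} is in the spirit of \cite{watson} and \cite{brady}. What we claim for it is its brevity and its explicit bounds.

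\subsection*{Structure of the Paper}
Section \ref{sec:setup} contains the six-term identity, and Section \ref{sec:large} proves Theorem \ref{thm:large}. The ascent is set up in Section \ref{sec:ascent} and applied in Section \ref{sec:proof}, which completes the proofs of Theorems \ref{thm:ico} and \ref{thm:dode}. Section \ref{sec:eight} proves Theorem \ref{thm:eight} and is not used elsewhere.

\subsection*{General Notation}
The two families are treated together.
\begin{itemize}
\item We put $a=5$ in the icosahedral case, $a=9$ in the dodecahedral case, and
\[
g(x)=\frac a2\,x^2(x-1)+x.
\]
Thus $g(0)=0$, and $g(n)$ equals $I_n$ or $D_n$ for $n\geqslant1$.
\item $\cS_k$ is the set of all sums $g(n_1)+\dots+g(n_k)$ with integers $n_i\geqslant 0$. Its positive elements are the sums of at most $k$ icosahedral, respectively dodecahedral, numbers.
\item $T_u=u(u+1)/2$ is the $u$-th triangular number.
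\item $[b,c)$ is the set of integers $m$ with $b\leqslant m<c$.
\end{itemize}

\section{Setup: Sums of Six Terms}\label{sec:setup}

For every integer $n$, the definition of $g$ gives
\begin{align}
g(n)&\equiv n \pmod a,\label{eq:res}\\
g(n+1)-g(n)&=\tfrac a2\,n(3n+1)+1,\label{eq:diff}\\
g(n-1)+g(n+1)&=2g(n)+a(3n-1).\label{eq:diff2}
\end{align}
In particular, both $g(n)$ and $g(n+1)-g(n)$ increase with $n\geqslant0$. We shall use Gauss's theorem \cite[Art.~293]{gauss}: \emph{every integer $A\geqslant0$ equals $T_{u_1}+T_{u_2}+T_{u_3}$ for some integers $u_1,u_2,u_3\geqslant 0$.}

\begin{lem}\label{lem:six}
Let $n\geqslant1$ and $0\leqslant A<T_n$ be integers. Then
\[
3g(n-1)+3g(n)+a(6n-5)A\in\cS_6 .
\]
If $A<T_{n-1}$, all six summands can be taken positive.
\end{lem}

\begin{proof}
If $y+z=s$, then $g(y)+g(z)=\frac a2\big(s^3-s^2-(3s-2)yz\big)+s$. Take $y=n+u$ and $z=n-1-u$, so that $s=2n-1$ and $yz=n(n-1)-2T_u$. Comparing with the case $u=0$, we find
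\begin{equation}\label{eq:pair}
g(n+u)+g(n-1-u)=g(n-1)+g(n)+a(6n-5)T_u .
\end{equation}
Write $A=T_{u_1}+T_{u_2}+T_{u_3}$ and add \eqref{eq:pair} for $u=u_1,u_2,u_3$. Since $A<T_n$, each $u_i$ is at most $n-1$, so all six arguments are nonnegative. If $A<T_{n-1}$, each $u_i$ is at most $n-2$, so they are all positive.
\end{proof}

\section{Large Integers: Two Coprime Differences}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Apply Lemma \ref{lem:six} to $n$ and to $n+1$, add the results, and use \eqref{eq:diff2}. This shows that
\begin{equation}\label{eq:twelve}
12g(n)+a\big(9n-3+(6n-5)A+(6n+1)B\big)\in\cS_{12}
\end{equation}
for all integers $A,B$ with $0\leqslant A<T_n$ and $0\leqslant B<T_{n+1}$.

Put $F(n)=12g(n)+36an^2$. Then $F(17)$ is $190944$ for $a=5$, and $343536$ for $a=9$. Given $m\geqslant F(17)$, choose $n\geqslant17$ with
\[
F(n)\leqslant m<F(n+1).
\]
Let $r\in[0,a)$ be the residue of $m-12g(n)$ modulo $a$. By \eqref{eq:res}, there is an integer $N$ with
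\begin{equation}\label{eq:N}
m=g(r)+12g(n)+a(9n-3+N).
\end{equation}
As $I_4=124$ and $D_8=2024$, we have $0\leqslant g(r)\leqslant 225a$. Hence $m\geqslant F(n)$ gives
\begin{equation}\label{eq:lower}
N\geqslant 36n^2-9n-222\geqslant 6n(6n-5).
\end{equation}
On the other side, $m<F(n+1)$ and \eqref{eq:diff} give
\begin{equation}\label{eq:upper}
\begin{split}
N&<6n(3n+1)+\frac{12}{a}+36(n+1)^2-9n+3\\
&<54n^2+69n+42<9(6n+1)(n+2)\leqslant(6n+1)T_{n+1},
\end{split}
\end{equation}
where the last step uses $n\geqslant17$.

The numbers $6n-5$ and $6n+1$ are coprime, so we can write
\[
N=(6n-5)A+(6n+1)B
\]
with integers $A,B$ and $0\leqslant A\leqslant 6n<T_n$. Then $B\geqslant0$ by \eqref{eq:lower}, and $B<T_{n+1}$ by \eqref{eq:upper}. Now \eqref{eq:twelve} and \eqref{eq:N} show that $m\in\cS_{13}$.
\end{proof}

\section{Small Integers: The Ascent}\label{sec:ascent}

One extra summand turns an interval of represented integers into a longer one.

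\begin{lem}\label{lem:ascent}
Suppose that $[b,b+h)\subset\cS_k$, and let $n\geqslant1$ satisfy $g(n)-g(n-1)\leqslant h$. Then $[b,b+h+g(n))\subset\cS_{k+1}$.
\end{lem}

\begin{proof}
The translates of $[b,b+h)$ by $g(0),g(1),\dots,g(n)$ lie in $\cS_{k+1}$. They leave no gaps, because $g(j)-g(j-1)\leqslant g(n)-g(n-1)\leqslant h$ for $1\leqslant j\leqslant n$.
\end{proof}

\begin{coro}\label{cor:table}
Let $h_0,\dots,h_6$ be as in the following table. If $[b,b+h_0)\subset\cS_k$, then $[b,b+h_j)\subset\cS_{k+j}$ for $1\leqslant j\leqslant6$.
\[
\begin{array}{c|c|rrrrrrr}
 & j&0&1&2&3&4&5&6\\
 & n_j& &3&4&6&10&20&50\\ \hline
 & g(n_j)-g(n_j-1)& &36&76&201&631&2756&18131\\
a=5 & g(n_j)& &48&124&456&2260&19020&306300\\
 & h_j&36&84&208&664&2924&21944&328244\\ \hline
 & g(n_j)-g(n_j-1)& &64&136&361&1135&4960&32635\\
a=9 & g(n_j)& &84&220&816&4060&34220&551300\\
 & h_j&80&164&384&1200&5260&39480&590780
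\end{array}
\]
\end{coro}

\begin{proof}
For each $j\geqslant 1$, the table shows that $g(n_j)-g(n_j-1)\leqslant h_{j-1}$ and $h_j=h_{j-1}+g(n_j)$. Apply Lemma \ref{lem:ascent} with $n=n_1,\dots,n_6$ in turn.
\end{proof}

\section{Proof of the Corrected Conjectures}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:ico}}
Let $a=5$. By Theorem \ref{thm:large}, we may assume that $m<190944$.

\medskip
\noindent\textbf{Case 1: $m<120$.}
Only the summands $1$, $12$ and $48$ are available. A shortest representation contains at most eleven $1$'s and at most three $12$'s, since twelve $1$'s or four $12$'s can be replaced by a single term. It is therefore the unique expression
\[
m=48i+12j+k,\qquad 0\leqslant j\leqslant3,\quad 0\leqslant k\leqslant11,
\]
and it has $i+j+k$ terms. Here $i\leqslant2$, and $j\leqslant1$ if $i=2$. Thus $i+j+k\geqslant14$ exactly when $(i,j,k)$ is one of
\[
(0,3,11),\quad(1,2,11),\quad(1,3,10),\quad(1,3,11),\quad(2,1,11).
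\]
These give $m=47,83,94,95,119$, with $14,14,14,15,14$ terms respectively.

\medskip
\noindent\textbf{Case 2: $120\leqslant m<750$.}
Adding $1$'s to $120=2\cdot48+2\cdot12$ and to $124$, we see that $[120,132)\subset\cS_8$. Two applications of Lemma \ref{lem:ascent} with $n=2$ give $[120,156)\subset\cS_{10}$. This interval has length $36$, so Corollary \ref{cor:table} with $j=3$ gives $[120,784)\subset\cS_{13}$.

\medskip
\noindent\textbf{Case 3: $750\leqslant m<190944$.}
Adding $1$'s to
\begin{gather*}
751=255+4\cdot124,\qquad 752=456+2\cdot124+48,\qquad 754=742+12,\\
758=2\cdot255+2\cdot124,\qquad 759=456+255+48,
\end{gather*}
we see that $[751,762)\subset\cS_5$. Since $g(2)-g(1)=11$, two applications of Lemma \ref{lem:ascent} with $n=2$ give $[751,786)\subset\cS_7$. Also $750=2\cdot255+5\cdot48\in\cS_7$. Hence $[750,786)\subset\cS_7$, and Corollary \ref{cor:table} with $j=6$ gives $[750,328994)\subset\cS_{13}$. \qed

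\subsection{Proof of Theorem \ref{thm:dode}}
Let $a=9$. By Theorem \ref{thm:large}, we may assume that $m<343536$.

\medskip
\noindent\textbf{Case 1: $m<80$.}
Only the summands $1$ and $20$ are available. The shortest representation is $m=20j+k$ with $0\leqslant j\leqslant3$ and $0\leqslant k\leqslant19$. It has $22$ terms for $m=79$, and at most $21$ otherwise.

\medskip
\noindent\textbf{Case 2: $80\leqslant m<240$.}
Adding $1$'s to $80=4\cdot20$ and to $84$, we see that $[80,100)\subset\cS_{16}$. Three applications of Lemma \ref{lem:ascent} with $n=2$ give $[80,160)\subset\cS_{19}$. Corollary \ref{cor:table} with $j=1$ then gives $[80,244)\subset\cS_{20}$.

\medskip
\noindent\textbf{Case 3: $240\leqslant m<343536$.}
Adding $1$'s to
\[
240=220+20,\qquad 248=2\cdot84+4\cdot20,\qquad 252=3\cdot84,
\]
we see that $[240,260)\subset\cS_{10}$. Three applications of Lemma \ref{lem:ascent} with $n=2$ give $[240,320)\subset\cS_{13}$. Corollary \ref{cor:table} with $j=6$ then gives $[240,591020)\subset\cS_{19}$. \qed

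\section{Sums of Eight Icosahedral or Dodecahedral Numbers}\label{sec:eight}

For Theorem \ref{thm:eight} we use Lemma \ref{lem:six} only once, so we need a small solution of a congruence $g(\ell)+g(r)\equiv L$. We choose a modulus with a large square factor, which makes the last step of the solution linear. The polynomial $g$ has coefficients in $\Z[1/2]$ and all moduli below are odd, so denominators cause no difficulty. We use Hensel's lemma in its simplest form: a simple root of a polynomial modulo a prime lifts to a root modulo every power of that prime.

\subsection{Small Solutions of a Congruence}
The exact number of values of a cubic modulo a prime is classical (see \cite[Lemma 1]{watson}), but a rough count is enough here.

\begin{lem}\label{lem:values}
Let $\pi\geqslant5$ be a prime not dividing $a$, and let $V=g(\F_\pi)$. Then $V+V=\F_\pi$, and every element of $V$ equals $g(\ell)$ for some $\ell\in\F_\pi$ with $g'(\ell)\neq0$.
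\end{lem}

\begin{proof}
With $z=3x-1$, we have $54g(x)=5z^3+3z+8$ if $a=5$, and $6g(x)=z^3-z$ if $a=9$. After invertible affine changes of the variable and the value, we may therefore replace $g$ by $f(z)=z^3+cz$, with $c\neq0$ in $\F_\pi$.

The equation $f(y)=f(z)$ means that $y=z$ or $y^2+yz+z^2=-c$. The latter is a nonsingular conic, which has at most $\pi+1$ points. So there are at most $2\pi+1$ solutions in all, and the Cauchy--Schwarz inequality gives
\[
|V|\geqslant\frac{\pi^2}{2\pi+1}>\frac{\pi-1}{2}.
\]
Hence $|V|\geqslant(\pi+1)/2$, and $V$ meets $L-V$ for every $L\in\F_\pi$.

Finally, $f(z)-v$ never has a triple root, because $c\neq0$. If it has a double root in $\F_\pi$, then its remaining root is simple and lies in $\F_\pi$.
\end{proof}

From now on, let $p=7$ if $a=5$, and $p=13$ if $a=9$.

\begin{lem}\label{lem:small}
Let $q$ be a positive multiple of $p^8$ with $(q,6)=1$. For every integer $L$, there are integers $1\leqslant\ell,r\leqslant aq/p^2$ such that $g(\ell)+g(r)\equiv L\pmod{aq}$.
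\end{lem}

\begin{proof}
Put $M=aq/p^4$, so that $p^4\mid M$. We first find $1\leqslant\ell_0,r_0\leqslant M$ with
\begin{equation}\label{eq:base}
g(\ell_0)+g(r_0)\equiv L \bmod M,\qquad g'(\ell_0)\not\equiv0 \bmod p,\qquad g'(r_0)\equiv p^2 \bmod p^4 .
\end{equation}
By the Chinese Remainder Theorem, it is enough to work modulo each prime power $\pi^e$ exactly dividing $M$.

\medskip
\noindent\textbf{Case 1: $\pi\neq p$.}
Only the first condition is relevant. If $\pi\mid a$, then $g(x)\equiv x$ and $g'(x)\equiv1$ modulo $\pi$. Otherwise $\pi\geqslant 5$ and Lemma \ref{lem:values} applies. Either way there is a solution modulo $\pi$ with $g'(\ell_0)\not\equiv0$, and Hensel's lemma lifts it.

\medskip
\noindent\textbf{Case 2: $\pi=p$.}
Reduction modulo $p$ gives the following data.
\[
\begin{array}{c|c|c|c}
p& g(0),\dots,g(p-1)&\text{omitted values}&2g'(x)\\ \hline
7&0,1,5,6,5,3,1&2,4&(x-1)(x-2)\\
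13&0,1,7,6,12,0,10,4,9,0,4,9,3&2,5,8,11&(x-8)(x-10)
\end{array}
\]
The values of $g$ at the two zeros of $g'$ differ by $\pm4$ when $p=7$, and by $\pm5$ when $p=13$. No two omitted values differ by this amount modulo $p$. Hence $L-g(\rho)$ is a value of $g$ modulo $p$ for at least one zero $\rho$ of $g'$. This zero is simple, so Hensel's lemma gives $r_0\equiv\rho \bmod p$ with $g'(r_0)\equiv p^2\bmod p^e$. By Lemma \ref{lem:values}, the polynomial $g(x)+g(r_0)-L$ has a simple root modulo $p$, which lifts to the required $\ell_0$.

\medskip
This proves \eqref{eq:base}. Now put $\ell=\ell_0+Mu$ and $r=r_0+Mv$, with $u,v\in[0,p^2)$. Then $1\leqslant\ell,r\leqslant Mp^2=aq/p^2$. Since $aq=Mp^4$ divides $M^2$, Taylor's formula gives
\[
g(\ell)+g(r)\equiv g(\ell_0)+g(r_0)+M\big(ug'(\ell_0)+p^2v\big)\pmod{Mp^4}.
\]
The $p^4$ numbers $ug'(\ell_0)+p^2v$ are distinct modulo $p^4$, because reduction modulo $p^2$ determines $u$, and then $v$ is determined. They therefore cover all residues, and some pair $(u,v)$ makes the right-hand side congruent to $L$.
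\end{proof}

\subsection{Proof of Theorem \ref{thm:eight}}
Since $7^{24}<2\cdot10^{20}$ and $13^{24}<6\cdot10^{26}$, the hypothesis gives $m\geqslant 5a\cdot7^3p^{24}$ in both cases. Thus $X=(m/(5a))^{1/3}\geqslant7p^8$, and we can choose an integer $n$ with $X\leqslant n\leqslant 8X/7$ such that $p^8$ divides $q=6n-5$. As $5\cdot(7/8)^3>3.3$, we have
\begin{equation}\label{eq:range}
3.3\,an^3\leqslant m\leqslant5an^3 .
\end{equation}
Apply Lemma \ref{lem:small} with $L=m-3g(n-1)-3g(n)$. Since $a/p^2<1/9$, we obtain integers $1\leqslant\ell,r<2n/3$ and $A$ such that
\[
m=g(\ell)+g(r)+3g(n-1)+3g(n)+a(6n-5)A .
\]
By Lemma \ref{lem:six}, it remains to show that $0\leqslant A<T_{n-1}$.

For $x\geqslant1$ we have $\frac a2(x-1)^3\leqslant g(x)\leqslant\frac a2x^3$. The upper bound and \eqref{eq:range} give
\[
g(\ell)+g(r)+3g(n-1)+3g(n)\leqslant\Big(\frac8{27}+3\Big)an^3<m,
\]
so $A>0$. The lower bound, \eqref{eq:range} and $n>36$ give
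\[
3g(n-1)+3g(n)+a(6n-5)T_{n-1}\geqslant6a(n-2)^3>5an^3\geqslant m,
\]
so $A<T_{n-1}$. Hence $m$ is a sum of eight positive values of $g$. \qed

\begin{thebibliography}{99}

\bibitem{BDSZ}
D. Basak, A. Dong, K. Saettone and A. Zaharescu, \emph{Representations as sums of icosahedral and dodecahedral numbers: proof of Pollock's conjectures}, Int. Math. Res. Not. IMRN (2025); arXiv:2608.08019. Theorem numbers refer to the arXiv version.

\bibitem{brady}
Z. E. Brady, \emph{Sums of seven octahedral numbers}, J. Lond. Math. Soc. (2) \textbf{93} (2016), 244--272.

\bibitem{history}
L. E. Dickson, \emph{History of the Theory of Numbers, Vol. II: Diophantine Analysis}, Carnegie Institution of Washington, 1920.

\bibitem{dickson}
L. E. Dickson, \emph{Recent progress on Waring's theorem and its generalizations}, Bull. Amer. Math. Soc. \textbf{39} (1933), 701--727.

\bibitem{DNZ}
A. Dong, V. A. Nguyen and A. Zaharescu, \emph{Admissible pairs: a variation to Pollock conjectures}, arXiv:2608.03309.

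\bibitem{gauss}
C. F. Gauss, \emph{Disquisitiones Arithmeticae}, Leipzig, 1801.

\bibitem{hua}
L.-K. Hua, \emph{On Waring's problem with cubic polynomial summands}, J. Indian Math. Soc. (N.S.) \textbf{4} (1940), 127--135.

\bibitem{maillet1895}
E. Maillet, \emph{Sur la d\'ecomposition d'un nombre entier en une somme de cubes d'entiers positifs}, Assoc. Fran\c{c}aise pour l'Avancement des Sciences, Congr\`es de Bordeaux, 1895.

\bibitem{maillet1896}
E. Maillet, \emph{Quelques extensions du th\'eor\`eme de Fermat sur les nombres polygones}, J. Math. Pures Appl. (5) \textbf{2} (1896), 363--380.

\bibitem{pollock}
F. Pollock, \emph{On the extension of the principle of Fermat's theorem of the polygonal numbers to the higher orders of series whose ultimate differences are constant}, Proc. Roy. Soc. London \textbf{5} (1843--1850), 922--924.

\bibitem{watson}
G. L. Watson, \emph{Sums of eight values of a cubic polynomial}, J. London Math. Soc. \textbf{27} (1952), 217--224.

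\end{thebibliography}

\end{document}
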